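# Sasakian-Einstein Structures on the Links of Invertible Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, which links of invertible polynomials are Sasakian-Einstein. They are exactly the links of positive index for which an explicit linear system has a positive solution. This extends the criterion for Brieskorn-Pham polynomials conjectured by Boyer, Galicki and Kollár and proved by Liu, Sano and Tasin. It also extends the criteria of Collins and Székelyhidi for three families of 5-manifolds.

## Introduction

Boyer, Galicki and Nakamaye [BGN] obtained Einstein metrics on $9\#(S^2\times S^3)$ by showing that the link of one weighted homogeneous singularity is Sasakian-Einstein. The general question behind this method is which links have that property.

Let $f(z_0,\dots,z_n)$ have weights $w_i$, degree $d$, index $I=\sum w_i-d$ and an isolated singularity. We call its link $L_f$ *Sasakian-Einstein* if it carries such a metric with the standard transverse holomorphic structure and with Reeb field generating the weighted circle action. The estimates of [DK, JK, BGK] give sufficient conditions, and [GMSY] gives the Lichnerowicz obstruction $I\le nw_i$. The gap between the two is wide.

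Exact answers are known in few cases. For Brieskorn-Pham polynomials the condition is $0<I<n\min w_i$. This was conjectured in [BGK], proved for coprime exponents in [GK], and proved in general in [LST]. Collins and Székelyhidi [CS] settled three families $uv+g(z,w)$. For index one see [ST, CFST], for surfaces see the recent preprint [dP], and for many examples related to Berglund-Hübsch duality see [CL].

We answer the question for all *invertible* polynomials. These are the sums, in disjoint sets of variables, of chains and loops
$$z_1^{a_1}z_2+\dots+z_{\ell-1}^{a_{\ell-1}}z_\ell+z_\ell^{a_\ell}\quad(\ell\ge1),\qquad z_1^{a_1}z_2+\dots+z_\ell^{a_\ell}z_1\quad(\ell\ge2),$$
with all $a_k\ge2$. By [KS] they are the isolated weighted homogeneous singularities with as many monomials as variables and no term $z_iz_j$. Write
$$f=\sum_{k=0}^nM_k,\qquad M_k=z_k^{a_k}z_{k^+},$$
where $k^+$ and $k^-$ are the successor and predecessor of $k$ in its chain or loop. A term or factor whose index does not exist is always omitted.

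**Theorem A.** *Let $f$ be an invertible polynomial in $n+1\ge4$ variables. Define $\mu_0,\dots,\mu_n$ by*
$$a_k\mu_k+\mu_{k^-}=1-\frac{I}{nw_k},\qquad k=0,\dots,n.$$
*Then $L_f$ is Sasakian-Einstein if and only if $I>0$ and every $\mu_k$ is positive.*

**Corollary B.** *If these inequalities hold and at most one weight equals $d/2$, then the link of the general polynomial with the same weights and degree is also Sasakian-Einstein.*

Necessity is a Futaki invariant computation of the kind made in [CS]. The new part is sufficiency. As in [LST], we use the diagonal symmetry group of $f$. For Brieskorn-Pham polynomials the quotient is a projective space, and in general it is not. Section 2 treats chains by the flag method of Abban and Zhuang [AZ1, AZ2]. Section 3 degenerates loops to chains. This requires a boundary with negative coefficients, for which the semicontinuity of [DK] fails, and we restore it using the symmetry group.

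The polynomial of [BGN] is not invertible, and we do not obtain a criterion for arbitrary $f$.

## 1. Links, Valuations and the Obstruction

Give $z_i$ the degree $q_i=w_i/d$, so that $a_kq_k+q_{k^+}=1$ and $q_k\le\frac12$. For a graded ring of dimension $m$ with Hilbert series $H$, and for its spectrum, put $e=\lim_{x\to1}(1-x)^mH(x)$. For a complete intersection in $\mathbb C^{n+1}$, $e$ is the product of the degrees of the equations divided by $\prod q_i$.

Let $G$ be the finite group of diagonal matrices fixing every $M_j$. Then $(\mathbb C^*)^{n+1}/G$ is a torus with coordinates $u_j=M_j$. For $J\subset\{0,\dots,n\}$ put
$$f_J=\sum_{j\in J}M_j,\qquad R_J=\mathbb C[z]/(f_J),\qquad Y_J=\operatorname{Spec}R_J .$$
We drop the subscript when $J$ contains all indices.

A *valuation* on $Y_J$ is a positive integer multiple of $\operatorname{ord}_E$, where $E$ is a prime divisor over $Y_J$ invariant under the weighted $\mathbb C^*$-action. We write $\alpha_i=v(z_i)$. The log discrepancy is $A(\operatorname{ord}_E)=1+\operatorname{ord}_E\Omega$, where $\Omega=dz/df_J$.

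Let $N_m=\dim(R_J^G)_m$. Put
$$S_m(v)=\frac1{mN_m}\max\sum_i v(p_i),$$
where the maximum is over bases of $(R_J^G)_m$, and let $S(v)>0$ be the limit over sufficiently divisible $m$. The maximum is attained by any basis compatible with $v$. Any two filtrations have a common compatible basis.

We use two standard facts. First, given $\epsilon>0$, for all large $m$ and all $v$,
$$S_m(v)\le(1+\epsilon)S(v).\tag{1.1}$$
This is [BJ, Corollary 2.10], applied to the normalization.

Second, present $R_J$ as a complete intersection with generators $x_i$ and relations $h_j$, all $G$-eigenvectors, and assign weights to the $x_i$. Suppose the initial forms of the $h_j$ define a reduced complete intersection with no component in a hyperplane $z_i=0$. Then the Hilbert series shows that the weight filtration has
$$nS=\sum_i\frac{\operatorname{wt}x_i}{\deg x_i}-\sum_j\frac{\operatorname{wt}h_j}{\deg h_j}.\tag{1.2}$$

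A vector $\theta\in\mathbb R^{n+1}$ determines $t$ and $\rho$ by
$$nt=\sum q_i\theta_i-1,\qquad a_k\rho_k+\rho_{k^-}+t/q_k=\theta_k.\tag{1.3}$$
Then $t+\sum\rho_j=1$, and every $(\rho,t)$ with this sum arises from a unique $\theta$. Define
$$\beta_\theta(v)=A(v)-\sum(1-\theta_i)\alpha_i-ntS(v).$$
By (1.3),
$$\sum\theta_i\alpha_i=\sum\rho_jv(M_j)+t\sum\alpha_i/q_i.\tag{1.4}$$
For $\theta=\mathbf 1$ we have $t=I/(nd)$ and $\rho=\mu$.

The link is Sasakian-Einstein exactly when $I>0$ and the orbifold $\operatorname{Proj}R$ is Kähler-Einstein [BG]. The latter is equivalent to K-polystability [Be, LXZ, LT]. For $G$-invariant $v$, the number $\beta_{\mathbf 1}(v)$ is a positive multiple of the usual $\beta$-invariant, since all isotypic components of $R$ give the same $S$. Thus [Zh, Corollary 4.14] and [Fu] give the following.

**Theorem 1.5.** *Let $I>0$.*

*(a) If $\beta_{\mathbf 1}(v)>0$ for every $G$-invariant valuation on $Y$ whose center is not the origin, then $L_f$ is Sasakian-Einstein.*

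*(b) If $L_f$ is Sasakian-Einstein, $v$ is $G$-invariant, and $\operatorname{gr}_vR$ is finitely generated, normal and not isomorphic to $R$, then $\beta_{\mathbf 1}(v)>0$.*

**Proof of necessity in Theorem A.** Fix $k$. Choose positive integer weights $\alpha_i$ that give $M_k$ weight $c+c'$, with $c'>0$, and all other $M_j$ weight $c$. The initial form $f-M_k$ is singular exactly along the $z_k$-axis. It therefore defines a normal variety which is not isomorphic to $Y$. The resulting valuation has
$$A=\sum\alpha_i-c,\qquad nS=\sum\alpha_i/q_i-c.$$
By (1.4), $\beta_{\mathbf 1}(v)=c'\mu_k$, so $\mu_k>0$. ∎

To prove sufficiency we may assume:

> $(*)$ No chain of length at least two ends in a square, and no loop of length two has an exponent $2$.

Indeed, completing the square and rescaling replaces $x^ay+y^2$ by $x^{2a}+y^2$, and $x^2y+xy^b$ by $x^2y+y^{2b-1}$. The graded ring does not change. In the first case the new values of $\mu_x,\mu_y$ are $\mu_x/2$ and $\mu_y+\mu_x/2$. In the second case they are $\mu_x+\mu_y/2$ and $\mu_y/2$. So positivity is preserved.

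## 2. An Estimate for Open Polynomials

Call $J$ *open* if it is obtained by deleting at most one index from each loop, in such a way that at most one loop survives and any surviving loop has length at least four.

The singular locus of $Y_J$ is then spanned by the axes of the deleted indices. Hence $Y_J$ is normal, except when $f_J=z_0^az_1+z_2^bz_3$. In all cases it is reduced and irreducible.

Let $T_J$ be the group of diagonal matrices that multiply all $M_j$, $j\in J$, by a common scalar. Put
$$\varphi(t)=\frac{(1-t)^2}{1+t}.$$

**Proposition 2.1.** *Let $J$ be open and $0<t<1$. Let $\rho\ge0$ be supported on $J$, with $t+\sum\rho_j=1$. Assume that*

*(i) $q_k\le(1-t)/2$ and $\rho_{k^-}+\rho_k\le\varphi(t)$ whenever $k^-,k\in J$;*

*(ii) $t\le2/9$ if $J$ contains a loop.*

*Then $\beta_\theta(v)\ge0$ for every valuation $v$ on $Y_J$ invariant under the identity component of $T_J$.*

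We need the following convexity lemma from [AZ2, §3]. It holds because, by Brunn's theorem, a cone has the highest barycenter among bodies with a given base and volume.

**Lemma 2.2.** *Let $\Delta\subset\mathbb R^{n-1}$ be a convex body in the half-space $y\ge0$, and let $F=\Delta\cap\{y=0\}$. Then the barycenter of $\Delta$ satisfies*
$$y\le\frac{n-1}{n}\cdot\frac{\operatorname{vol}\Delta}{\operatorname{vol}F}.$$

**Proof of Proposition 2.1.**

*Step 1. The toric part of $v$.* Put $\tau_j=v(M_j)$ and $\tau=\min_{j\in J}\tau_j$. Let $K\subset J$ be the set where the minimum is attained. Since $f_J=0$ on $Y_J$, we have $|K|\ge2$.

Modulo $G$, the part of $Y_J$ in the torus is $U=\{\sum_Ju_j=0\}$. Substitute $u_j=s^{\tau_j}\bar u_j$. This gives a smooth family
$$\mathcal U=\Big\{\sum_Js^{\tau_j-\tau}\bar u_j=0\Big\}\subset(\mathbb C^*)^{n+1}\times\mathbb C$$
with irreducible central fiber $U_0=\{\sum_K\bar u_j=0\}$.

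The Gauss extension $\tilde v$ of $v$ with $\tilde v(s)=1$ has center in $U_0$. Let $A'\ge0$ be its log discrepancy for the pair $(\mathcal U,U_0)$. For $k\in K$, the form $\Omega$ is a constant multiple of
$$\frac{z_0\cdots z_n}{M_k}\bigwedge_{j\ne k}d\log M_j .$$
Hence $A(v)=A'+\sum\alpha_i-\tau$. With (1.4) this gives
$$\beta_\theta(v)=A'+\sum\rho_j(\tau_j-\tau)-t\Big(nS(v)-\sum\alpha_i/q_i+\tau\Big).\tag{2.3}$$

Let $v_0$ be the order of vanishing along $U_0$. For any $k\in K$, it is the monomial valuation with weights $\tau_j$ in the coordinates $u_j$, $j\neq k$. For $p\in R_J^G$ write $p=s^{v_0(p)}\tilde p$ and $\bar p=\tilde p|_{U_0}$. Then $v(p)=v_0(p)+\tilde v(\tilde p)$. The functions $\bar p$ span a graded domain $\bar R$ with the same Hilbert function as $R_J^G$. It contains the restriction to $U_0$ of every $G$-invariant polynomial.

*Step 2. We show that*
$$nt\,\big(S(v)-S(v_0)\big)\le A'.\tag{2.4}$$

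Fix a closed point $x$ in the center of $\tilde v$. A $T_J$-eigenvector in $\bar R$ is a Laurent monomial times a function on $V=U_0/T_J$. Here $V$ is a hypersurface of dimension $r=|J|-2$ in $(\mathbb C^*)^J/\mathbb C^*$.

We choose binomials vanishing at $x$, with suitable nonzero constants $\lambda$, as follows.

- For each $k$ with $k^-,k\in J$, take $(M_{k^-}-\lambda M_k)/z_k$. It has degree $1-q_k$. In a surviving loop, omit the $k$ of smallest weight.
- Choose one index $j\in J$ in each chain or loop of $f$. Call one of these $j_0$, and take $M_j-\lambda M_{j_0}$ for the others. These have degree $1$.

This gives $r+1$ binomials, each of degree at least $(1+t)/2$ by (i). Divided by monomials, they are local coordinates at $x$ on $(\mathbb C^*)^J/\mathbb C^*$. Number them $g_0,\dots,g_r$ so that $g_1,\dots,g_r$ give local coordinates $y_1,\dots,y_r$ on $V$.

Let $W\subset\mathbb C^{n+1}$ be the closure of their common zero set in the torus. That zero set is a single $T_J$-orbit. We claim that
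$$e(W)=\frac1\Lambda\cdot\frac{\prod\deg g_l}{\prod q_i},\tag{2.5}$$
where $\Lambda=1$ if no loop survives and $\Lambda\le8/5$ otherwise.

In a chain or an opened loop, each binomial expresses a power of $z_{k^-}$ as a monomial in later variables. The zero scheme is therefore finite over the space of the last one or two variables, and none of its components lies in a coordinate hyperplane. So Bézout's formula applies.

In a surviving loop, the part in the torus is a curve on which any $M_j$ has degree $\prod a_i\pm1$, the determinant of the exponent matrix. This degree is the value of $e$ for the curve. If $k$ is the omitted index, Bézout's formula would give $\prod a_i/(1-q_k)$. Here $\prod a_i\ge16$. Also $q_k\le\frac13$, because summing $a_iq_i+q_{i^+}=1$ over a loop shows that its average weight is at most $\frac13$. The ratio is thus at most $\frac{16}{15}\cdot\frac32=\frac85$.

Finally, on the product of these varieties, the binomials of degree $1$ create no component in a coordinate hyperplane. On such a component all the chosen $M_j$ would vanish, which is one condition too many. This proves (2.5).

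Now assign to each eigenvector in $\bar R$ its $T_J$-character and the lexicographically smallest exponent in its Taylor series in $y_1,\dots,y_r$. This is a valuation of full rank with one-dimensional leaves. Its Okounkov body $\Delta$ has dimension $n-1$, and $(n-1)!\operatorname{vol}\Delta=e(R_J)/|G|$ [LM, KK].

Fix $i\in\{1,\dots,r\}$. The $G$-invariant products $h\prod_{l\ne0,i}g_l^{m_l}$, with $h$ a monomial, have values in the face $F=\{y_i=0\}$. These values are distinct for distinct pairs consisting of $(m_l)$ and the character of $h$. The characters of monomials are counted by the Hilbert function of $W$. Hence
$$(n-2)!\operatorname{vol}F\ge\frac{e(W)}{|G|\prod_{l\ne0,i}\deg g_l}.$$
By Lemma 2.2, the $y_i$-coordinate $b_i$ of the barycenter satisfies
$$nb_i\le\frac{\Lambda}{\deg g_0\deg g_i}\le\frac{4\Lambda}{(1+t)^2}\le\frac1t .$$
The last inequality is clear for $\Lambda=1$, and it holds for $\Lambda=8/5$ when $t\le2/9$.

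Choose a basis $p_1,\dots,p_{N_m}$ of $(R_J^G)_m$ consisting of $T_J$-eigenvectors and compatible with both $v$ and $v_0$. The $\bar p_i$ form a basis of $\bar R_m$.

Let $E$ be any divisor over $V$ whose center contains $x$. The order of $\prod\bar p_i$ along $E$ is at most that of the product $P$ of an eigenbasis compatible with both $E$ and the lexicographic order. The leading exponent of $P$ is $mN_m(b+o(1))$, independently of $E$. The log canonical threshold of a function is at least that of its leading monomial. Therefore
$$\operatorname{lct}_x\Big(\prod\bar p_i\Big)^{-1}\le mN_m\Big(\frac1{nt}+o(1)\Big).$$
By inversion of adjunction for $(\mathcal U,U_0)$,
$$mN_m\big(S_m(v)-S_m(v_0)\big)=\tilde v\Big(\prod\tilde p_i\Big)\le A'\,mN_m\Big(\frac1{nt}+o(1)\Big).$$
This proves (2.4).

*Step 3. The value of $S(v_0)$.* Suppose $f_K$ has no monomial factor. Then $\mathbb C[z]/(f_K)$ embeds in the ring of functions on its part in the torus. So $v_0$ is the filtration with weights $\alpha_i$, and (1.2) gives $nS(v_0)=\sum\alpha_i/q_i-\tau$. The proposition then follows from (2.3) and (2.4).

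Each variable occurs in at most two monomials. So the only other possibility is that $K=\{k^-,k\}$ and $f_K=z_kg$, where
$$g=z_{k^-}^{a_{k^-}}+z_k^{a_k-1}z_{k^+}.$$
Let $h=f_J-f_K$. Let $h_0$ be the sum of its terms of least weight, and call that weight $\tau+\delta$. Put $\gamma=q_k/(1-q_k)$. We claim that
$$nS(v_0)\le\sum\alpha_i/q_i-\tau+2\gamma\delta.\tag{2.6}$$

Suppose first that $h_0$ does not vanish identically on $\{z_{k^-}=z_k=0\}$. Write
$$R_J=\mathbb C[z,u]/(u-g,\ z_ku+h),$$
and give $u$ the weight $\tau+\delta-\alpha_k$. The initial forms are $g$ and $z_ku+h_0$. Where $z_k\ne0$, their zero scheme is a graph over $\{g=0\}$. Where $z_k=0$, we also have $z_{k^-}=h_0=0$, a set of dimension less than $n$. So no component lies in a coordinate hyperplane, and $v_0$ is the weight filtration. Formula (1.2) gives (2.6) with $\gamma\delta$ in place of $2\gamma\delta$.

Otherwise $h_0=M_l$, where $l=(k^-)^-$. As $J$ contains no loop of length two or three, $z_l$ does not occur in $f_K$. Lower the weight of $z_l$ by $\varepsilon=\delta/a_l$. The initial form of $f_J$ becomes $M_l+z_kg$, which has no monomial factor. Let $Y'$ be its zero set and $v_1$ the corresponding weight filtration. Then
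$$nS(v_1)=\sum\alpha_i/q_i-\varepsilon/q_l-\tau.$$

Let $E=\{z_l=g=0\}\subset Y'$. The group $G$ permutes its components transitively. In the coordinates $u_j$, $j\ne k^-$, the valuations $v_0$, $v_1$ and $\operatorname{ord}_E$ are all monomial. The weights of $v_0$ are those of $v_1$ plus $\varepsilon$ times those of $\operatorname{ord}_E$. Hence
$$v_0(p)\le v_1(p)+\varepsilon\operatorname{ord}_E(\operatorname{in}_{v_1}p)$$
for every Laurent polynomial $p$ in these coordinates. Equality holds for $p=u_{k^-}$, so the inequality holds on $R_J^G$. Thus $S(v_0)\le S(v_1)+\varepsilon S(\operatorname{ord}_E)$.

Apply Lemma 2.2 on $Y'/G$ to a flag beginning with the image of $E$. The ramification index cancels, and we get
$$nS(\operatorname{ord}_E)\le\frac{e(Y')}{e(E)}=\frac1{q_l(1-q_k)}.$$
The excess of $nS(v_0)$ over $\sum\alpha_i/q_i-\tau$ is therefore at most
$$\frac{\varepsilon\gamma}{q_l}=\frac{\gamma\delta}{1-q_{k^-}}\le2\gamma\delta .$$
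This proves (2.6).

By (2.3), (2.4) and (2.6),
$$\beta_\theta(v)\ge\delta\,\big(1-t-\rho_{k^-}-\rho_k-2t\gamma\big).$$
By (i), $\gamma\le(1-t)/(1+t)$, so $1-t-2t\gamma\ge\varphi(t)\ge\rho_{k^-}+\rho_k$. Hence $\beta_\theta(v)\ge0$. ∎

## 3. Opening the Loops

Call a monomial $z^\nu$ *solitary* if no other monomial has the same degree and the same $G$-character.

**Lemma 3.1.** *Suppose $0\le\nu_i\le a_i-1$ for all $i$. Let $B$ be the set of indices $i$ that have a predecessor and satisfy $\nu_i=a_i-1$. Assume that*

- *every $i\in B$ has a successor, and $\nu_{i^+}=0$;*
- *$B$ does not contain every second index of a loop of even length.*

*Then $z^\nu$ is solitary.*

**Proof.** Another monomial of the same degree and character has the form $z^\nu\prod M_j^{\lambda_j}$, with integers $\lambda_j$, not all zero, such that $\sum\lambda_j=0$. Its exponents give $\nu_i+a_i\lambda_i+\lambda_{i^-}\ge0$.

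If $\lambda_i<0$, then $i$ has a predecessor and $\lambda_{i^-}\ge|\lambda_i|$. Equality requires $\lambda_i=-1$ and $i\in B$. Since $\sum\lambda_j=0$, equality holds at every negative entry, and the positive entries are exactly the predecessors of the negative ones.

If $\lambda_i=-1$, then $\nu_{i^+}=0$ forces $\lambda_{i^+}>0$. So the entry after $i^+$ is again $-1$. The signs therefore alternate around a loop, which was excluded. ∎

**Proposition 3.2.** *Let $J,\rho,t$ be as in Proposition 2.1. Suppose there is a solitary monomial $z^\nu$ with $\theta_i\le\nu_i+1$ for all $i$. Then $\beta_\theta(v)\ge0$ for every valuation $v$ on $Y$.*

**Proof.** Fix $\epsilon>0$, and take $m$ so large that (1.1) holds on $Y_J$. Choose integer weights $\lambda$ on the variables with $\lambda(M_j)=0$ for $j\in J$ and $\lambda(M_j)>0$ otherwise. Take $\lambda$ general enough to separate the $T_J$-characters occurring in $(R_J^G)_m$. The normal hypersurface
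$$\mathcal Y=\Big\{\sum_js^{\lambda(M_j)}M_j=0\Big\}\subset\mathbb C^{n+1}\times\mathbb C$$
has central fiber $Y_J$, and $\mathcal Y\setminus Y_J\cong Y\times\mathbb C^*$.

Choose a basis of $(R^G)_m$ compatible with both $v$ and $\lambda$. It extends to functions $\tilde p_i$ on $\mathcal Y$ that restrict to a basis of $(R_J^G)_m$ consisting of $T_J$-eigenvectors. Put $c=nt/(1+2\epsilon)$ and
$$D=\sum_i(\nu_i+1-\theta_i)\operatorname{div}z_i+\frac c{mN_m}\operatorname{div}\prod\tilde p_i .$$
This divisor is effective and does not contain $Y_J$.

Let $w$ be any valuation on $Y_J$ invariant under the identity component of $T_J$. Proposition 2.1 and (1.1) give
$$A(w)+w(z^\nu)-w(D|_{Y_J})\ge\beta_\theta(w)+ntS(w)-cS_m(w)>0 .$$
Checking on an equivariant log resolution, we see that $z^\nu\Omega$ lies in the multiplier module of $(Y_J,D|_{Y_J})$.

Now use the restriction theorem [La, 9.5.1] in its form for canonical sheaves. Let $\pi$ be a log resolution of $\mathcal Y$, and let $\tilde Y_J$ be the strict transform of $Y_J$. Local vanishing makes the residue map
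$$\pi_*\omega\big(\tilde Y_J-\lfloor\pi^*D\rfloor\big)\longrightarrow\pi_*\omega_{\tilde Y_J}\big(-\lfloor\pi^*D\rfloor\big)$$
surjective. This does not require $Y_J$ to be normal. As $\mathcal Y$ is affine, $z^\nu$ extends to a function $\psi$ on $\mathcal Y$ that lies in the multiplier ideal of $D$ away from $Y_J$.

The whole situation is invariant under $G$, the weighted $\mathbb C^*$-action, and the action given by $\lambda$. So we may take $\psi$ to have the same characters as $z^\nu$. Since $z^\nu$ is solitary, $\psi=z^\nu$.

Evaluating $v$ on a general fiber now gives
$$A(v)-\sum(1-\theta_i)\alpha_i\ge cS_m(v).$$
Let $m\to\infty$ and then $\epsilon\to0$. ∎

## 4. The Existence of Sasakian-Einstein Metrics

We now prove sufficiency in Theorem A. Assume $(*)$, $I>0$ and $\mu_k>0$ for all $k$.

*Step 1. Bounds on $\mu$.* In this step $t=I/(nd)$. Positivity of $\mu$ gives $t<q_i$ for all $i$.

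If $i$ belongs to a chain or loop of length at least two, then
$$q_i<(1-t)/2 .$$
When $i$ has a successor, this follows from $q_i=(1-q_{i^+})/a_i$. At the end of a chain it follows from $t<q_i\le\frac13$, by $(*)$. If such an $i$ exists, then $t<\frac13$ and
$$a_i\mu_i+\mu_{i^-}=1-\frac t{q_i}<C,\qquad\text{where } C=\frac{1-3t}{1-t}.$$
Since all $a_i\ge2$, any two consecutive $\mu$'s have sum less than $\frac34C$. Any three consecutive $\mu$'s have sum less than $\frac98C$. Moreover,

- $\frac34C<\varphi(t)$ for $0<t<\frac13$, because $1-6t+21t^2-4t^3>0$;
- $\frac98C<\varphi(t)$ for $\frac29\le t<\frac13$, because $-1-6t+51t^2-8t^3>0$.

Call a loop of length at least three *heavy* if three consecutive $\mu$'s in it have sum at least $\varphi(t)$. We have $\varphi(t)>(1-t)/2$ and $\sum\mu_j=1-t$. So there is at most one heavy loop. If there is one, then $t<\frac29$. It also has length at least four, because on a loop of length three
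$$\sum\mu_i=\sum(q_i-t)\le1-3t<\varphi(t).$$

*Step 2. A perturbation.* Let $v$ be a valuation on $Y$ whose center is not the origin. Choose $i_0$ with $\alpha_{i_0}=0$. Let $\theta^0$ be obtained from $\mathbf 1$ by adding a small $\eta>0$ to the entry $i_0$.

From now on $t$ and $\rho^0$ denote the solution of (1.3) for $\theta^0$. For small $\eta$, all the strict inequalities of Step 1 that we use still hold. Also
$$\beta_{\theta^0}(v)=\beta_{\mathbf 1}(v)-\eta\,q_{i_0}S(v).$$
By Theorem 1.5(a), it is enough to show that $\beta_{\theta^0}(v)\ge0$.

*Step 3. Moving mass within the loops.* In each loop that is not heavy, choose an index $k$ at which $v(M_k)$ is smallest. We change $\rho^0$ by moving mass to $k$, keeping $t$ fixed. Let $\rho$ be the result and $\theta$ the corresponding vector.

Suppose the loop is $\{k,k'\}$. Move all of $\rho^0_{k'}$ to $k$, and delete the index $k'$. By $(*)$ both exponents are at least $3$, so $\rho^0_{k'}<\frac13$. Hence
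$$\theta_k=\theta^0_k+(a_k-1)\rho^0_{k'}\le a_k-1,\qquad\theta_{k'}<1 .$$
Put $\nu_k=a_k-2$.

Suppose the loop has length at least three. Let $\sigma=\min(\rho^0_{k^-},\,\rho^0_{k^+}-\eta)$. Move the amount $\sigma$ from $k^-$ to $k$, and the amount $\sigma+\eta$ from $k^+$ to $k$. One of $\rho_{k^-},\rho_{k^+}$ becomes zero, and we delete one such index. The effect on $\theta$ is as follows.

- The entry $\theta_{k^+}$ changes by $2\sigma+\eta-a_{k^+}(\sigma+\eta)\le-\eta$, so $\theta_{k^+}\le1$.
- The entries at $k^-$ and $(k^+)^+$ drop by at least $\sigma$, so they are less than $1$ for small $\eta$.
- The loop is not heavy, so $\rho_{k^-}+\rho_k+\rho_{k^+}\le\varphi(t)$. Therefore
$$\theta_k\le a_k\Big(\rho_{k^-}+\rho_k+\frac t{1-q_{k^+}}\Big)\le a_k\Big(\varphi(t)+\frac{2t}{1+t}\Big)\le a_k .$$

Put $\nu_k=a_k-1$.

Finally, if $i_0$ is not one of the chosen indices $k$ and still $\theta_{i_0}>1$, put $\nu_{i_0}=1$. Put all remaining $\nu_i=0$. Then $\theta_i\le\nu_i+1$ for all $i$.

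*Step 4. Conclusion.* We check the hypotheses of Lemma 3.1. The set $B$ consists of the chosen indices $k$ in loops of length at least three, and possibly $i_0$.

For the chosen $k$ we have $\nu_{k^+}=0$. If $i_0$ is an additional element of $B$, then $a_{i_0}=2$. By $(*)$ it has a successor and does not lie in a loop of length two. It is none of $k^-$, $k^+$, $(k^+)^+$ for a chosen $k$. So $\nu$ vanishes at its successor.

Thus $B$ misses the loops of length two. It has at most one element in a loop of length four, and at most two in any loop. Hence $z^\nu$ is solitary.

The set $J$ of undeleted indices is open, since only the heavy loop can survive. Condition (i) of Proposition 2.1 holds for pairs containing a chosen $k$ by the bound on three consecutive terms. It holds for all other pairs by the bound on two consecutive terms. Condition (ii) holds by Step 1. Proposition 3.2 now gives $\beta_\theta(v)\ge0$.

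Mass was moved only to monomials on which $v$ is no larger. So (1.4) gives
$$\beta_{\theta^0}(v)-\beta_\theta(v)=\sum(\rho^0_j-\rho_j)\,v(M_j)\ge0 .$$
Hence $\beta_{\theta^0}(v)\ge0$, and Theorem A is proved. ∎

## 5. Examples and Moduli

Put $c_k=1-I/(nw_k)$. On a chain with indices $1,\dots,\ell$, the inequalities of Theorem A are
$$\sum_{j\le k}(-1)^{k-j}\frac{c_j}{a_j\cdots a_k}>0,\qquad k=1,\dots,\ell .$$
On a loop they are the same inequality for $k=\ell$, together with its cyclic permutations. When all chains have length one and there are no loops, they say $c_k>0$. This is the theorem of [LST]. For $n=3$ with two squares they are the inequalities of [CS].

The criterion is strictly stronger than the Lichnerowicz inequality. For $z_0^2z_1+z_1^a+z_2^2+z_3^2$ one finds
$$\mu_0=\frac{a-2}{3(a-1)},\qquad a\mu_1=\frac{5-a}6-\mu_0 .$$
Only $a=3$ gives a Sasakian-Einstein link, although $a=4$ has all $c_k>0$.

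The criterion is also not preserved by Berglund-Hübsch transposition. The transpose of the case $a=3$ is $z_0^2+z_0z_1^3+z_2^2+z_3^2$, for which $c_1=-\frac13$.

**Proof of Corollary B.** The partial derivatives of $f$ form a regular sequence. So a vector field annihilating $f$ is a combination of the fields $f_{z_i}\partial_j-f_{z_j}\partial_i$. These have weighted degree $d-w_i-w_j>0$. Hence no nonzero vector field of degree zero annihilates $f$, and the orbifold $\operatorname{Proj}R$ has finite automorphism group.

It is K-polystable by Theorem A, so it is K-stable. K-stability is open in the family of quasi-smooth hypersurfaces [BLX, LXZ]. ∎

Let $S^d(\mathbf w)$ be the space of polynomials of degree $d$, and let $G(\mathbf w)$ be the group of graded automorphisms of $\mathbb C[z]$. Equivalent Sasakian-Einstein structures have isomorphic graded cones, and the stabilizers in $G(\mathbf w)$ are finite. As in [BGN, §5], Corollary B therefore gives a family of inequivalent Sasakian-Einstein structures on $L_f$ of complex dimension $\dim S^d(\mathbf w)-\dim G(\mathbf w)$.
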